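# The Balmer spectrum of motives of quadrics over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schemeil computed the Balmer spectrum of mod 2 motives of quadrics over real closed fields. We compute it over every perfect field of characteristic not 2, and for every family of quadrics. The spectrum is a closed subspace of the space of homogeneous points of a product of Grassmannians. Apart from one étale point and two points for each ordering, it is a union of linear spaces, one for each splitting pattern. Their equations are given by a relative form of the $J$-invariant.

## 1. Introduction

Let $k$ be a perfect field of characteristic not 2. Motives and Chow groups $\mathrm{Ch}$ have coefficients in $\mathbb F_2$. Write $\mathbb 1\{j\}=\mathbb 1(j)[2j]$ and $\mathrm{Hom}^{**}(Y,Y')=\bigoplus_{a,b}\mathrm{Hom}(Y,Y'(a)[b])$. Put
$$\mathbb M=\mathrm{End}^{**}(\mathbb 1)=(K^M_*(k)/2)[\tau],\qquad \rho=\{-1\}.$$

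Let $S$ be a set of nondegenerate quadratic forms of dimension at least 2. Let $\mathcal K_S=\mathcal K_S(k)\subset \mathrm{DM}_{gm}(k;\mathbb F_2)$ be the thick subcategory generated by the Tate twists of the motives of finite products of the corresponding quadrics. When $S$ contains all forms, $\mathcal K_S=\mathrm{DQM}_{gm}(k;\mathbb F_2)$.

### Previous results

The spectrum of $\mathrm{DQM}_{gm}(k;\mathbb F_2)$ was computed by Gallauer [Ga] for algebraically closed $k$ and by Schemeil [Sch] for real closed $k$.

Over arbitrary fields, Schemeil and Sparks [SS] computed the spectra of Tate and Artin–Tate motives. They also identified the locus of $\operatorname{Spc}\mathrm{DM}_{gm}(k;\mathbb F_2)$ where $\tau$ or $\rho$ is invertible.

For quadrics of positive dimension over general fields, one has the points given by Bachmann's conservative functors [Bac] and by Vishik's isotropic realisations [V24]; see also [DT]. These are the origins of the linear spaces below. To my knowledge, the remaining points and the topology were not known in this generality.

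### Statement

For $q\in S$, let $Q$ be its quadric, $D=\dim Q$, $m=\lfloor \dim q/2\rfloor$, and $h$ the hyperplane class. Suppose first that $S$ is finite.

**The ambient space.** Put
$$\Theta_q=\bigoplus_{0\le b<m}\mathbb 1\{b-D\}\ \oplus\bigoplus_{0\le a<m}\mathbb 1\{-a\}[1],$$
and label the summands $e_b$ and $e'_a$. Let $\mathrm{Gr}_q$ be the Grassmannian over $\mathbb F_2$ of $m$-planes in the vector space with basis $e_b,e'_a$. Set
$$\mathcal P_S=\operatorname{Spec}\mathbb M\times\prod_{q\in S}\mathrm{Gr}_q .$$
Its standard charts are spectra of bigraded polynomial rings $\mathbb M[x]$. The matrix coordinate $x_{uv}$ has the bidegree of a map from the summand $v$ to the summand $u$. Let $|\mathcal P_S|$ be the subspace of bihomogeneous primes, and use the same notation for homogeneous subschemes. We identify $\prod\mathrm{Gr}_q$ with the fibre over the augmentation $\mathbb M\to\mathbb F_2$.

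**Cells.** For $0\le i\le m$, let $C_{q,i}\subset \mathrm{Gr}_q$ consist of the planes spanned by
$$e_b+\sum_{i-1-b\le a<i}z_{q,D-a-b}\,e'_a\quad(b<i),\qquad e'_a\quad(i\le a<m).\tag{1}$$
This is an affine space with coordinates $z_{q,d}$, for $D-2i+2\le d\le D-i+1$, of bidegree $(d)[2d+1]$. The cells are disjoint, since $i$ is the rank of the projection to the span of the $e_b$.

**Patterns.** A *pattern* is a function $\iota$ on $S$ of the form $q\mapsto$ (Witt index of $q_E$), for some field extension $E/k$.

Given a pattern $\iota$, consider the product over $q\in S$ of the varieties of isotropic flags $U_1\subset\dots\subset U_{\iota(q)}$, with $\dim U_j=j$. Let $X$ be a connected component and $E=k(X)$. Let $O$ be $\mathrm{Ch}(X_E)$ modulo numerical equivalence. Let $J_\iota$ be the quotient of $O$ by the ideal generated by $\mathrm{Ch}^{>0}(X)$.

Fix $q$ with $i=\iota(q)>0$. Let $U$ be the tautological bundle of rank $i$ on $X$, and let $l\in\mathrm{Ch}(Q_E)$ be the class of the generic fibre of $\mathbb P(U)$. Modulo numerical equivalence on $(X\times Q)_E$ there is a unique expansion (see §3)
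$$[\mathbb P(U)]=1\otimes l+\sum_{0\le j<i}z_{q,D-i+1-j}\otimes h^j,\qquad z_{q,d}\in O.\tag{2}$$
For $d>0$ these are special Schubert classes. Let $V_\iota\subset J_\iota$ be the span of all the $z_{q,d}$. The linear relations among them define a linear subspace
$$L_\iota=\operatorname{Spec}\operatorname{Sym}V_\iota\ \subset\ \prod_q C_{q,\iota(q)}.$$

For infinite $S$, put $|\mathcal P_S|=\varprojlim|\mathcal P_{S_0}|$ over the finite subsets $S_0$. Define $L_\iota$ by imposing the relations coming from all $S_0$.

**Theorem A.** *Let $k$ and $S$ be arbitrary as above, and put $Z=\operatorname{supp}(\operatorname{cone}\tau\otimes\operatorname{cone}\rho)\subset\operatorname{Spc}\mathcal K_S$.*

1. *There is a homeomorphism $f$ from $\operatorname{Spc}\mathcal K_S$ onto a closed subspace of $|\mathcal P_S|$, natural in $k$ and $S$.*
2. *It identifies $Z$ with the disjoint union $\bigcup_\iota|L_\iota|$ over all patterns, with the topology induced from $\prod\mathrm{Gr}_q$.*
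3. *The complement of $Z$ consists of one point coming from $\bar k$, and two points coming from the real closure at each ordering of $k$. For each of these fields $F$, the map $\operatorname{Spc}\mathcal K_S(F)\to\operatorname{Spc}\mathcal K_S(k)$ is a closed embedding.*

Parts 1 and 2 and the closed embeddings in part 3 are new. The list of points in part 3 also follows from [SS], and we include a short proof.

For finite $S$, the answer involves finitely many linear relations among Schubert classes modulo rational cycles. These depend on the forms and include their $J$-invariants. In §8 we compute them in three cases:

- For $n$-fold Pfister forms, $V_\iota$ is a subspace of $K^M_n(k)/2$.
- For a generic odd-dimensional form, $Z$ is the space of homogeneous points of an affine Schubert variety.
- For real closed $k$, we recover the points of [Sch].

**Method.** We lift each of Bachmann's functors to representations of a finite group scheme $W_\iota$, and show that the lifted functors detect all of $Z$. The model for this is the work of Balmer and Gallauer on modular fixed points and twisted cohomology [BG]. The groups $W_\iota$ are relative versions of the $J$-invariant Hopf algebras of [PSZ, PS].

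## 2. Preliminaries

Until the end of §7, $S$ is finite and $\mathcal K=\mathcal K_S$.

### Comparison maps

Let $\mathcal C$ be a rigid tt-category and $B\to\mathrm{End}^{**}_{\mathcal C}(\mathbb 1)$ a map of graded rings. There is a spectral comparison map $\operatorname{Spc}\mathcal C\to\operatorname{Spec}^hB$. A homogeneous $r$ lies in the image of a prime $P$ exactly when $\operatorname{cone}r\notin P$ [B10a, DS]. The following standard argument (compare [La]) works with one or two gradings.

**Lemma 1.** *Suppose $B$ is noetherian and all $\mathrm{Hom}^{**}(\mathbb 1,Y)$ are finitely generated over $B$. Then the image of $\operatorname{supp}Y$ is the closed set $V(\operatorname{ann}_B\mathrm{End}^{**}(Y))$.*

*Proof.* If $r$ kills $\mathrm{id}_Y$, then $Y\in\langle\operatorname{cone}r\rangle$. This gives one inclusion.

Conversely, suppose $\mathrm{End}^{**}(Y)_{\mathfrak p}\ne0$, where $\mathfrak p=(r_1,\dots,r_t)$. By Nakayama's lemma, $Y'=Y^\vee\otimes Y\otimes\bigotimes\operatorname{cone}r_j$ satisfies $\mathrm{Hom}^{**}(\mathbb 1,Y')_{\mathfrak p}\neq0$. So $Y'$ is not in the ideal generated by the $\operatorname{cone}s$ with $s\notin\mathfrak p$. All ideals are radical, so some prime contains this ideal but not $Y'$. That prime lies in $\operatorname{supp}Y$ and maps to $\mathfrak p$. ∎

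### Flag varieties

For smooth projective $X$ write $\mathfrak h(X)=M(X)^\vee$. Let $\mathcal H\subset\mathcal K$ consist of the summands of finite sums of objects $\mathfrak h(T)\{j\}$, where $T$ is a product of quadrics from $S$. It is the heart of a bounded weight structure [Bo, Theorem 4.3.2].

For $\kappa$ in the finite poset $\Pi=\prod_q\{0,\dots,m\}$, let $X_\kappa$ be the product of the varieties of isotropic flags of lengths $\kappa(q)$. Its components are isomorphic, because reflections permute them transitively. If $\iota$ is a pattern and $X$ is a component of $X_\iota$, then $k(X)$ has pattern $\iota$, by the Lang–Nishimura lemma.

Fix $\kappa$ and $q$, and put $i=\kappa(q)$. Let $\kappa^+$ be $\kappa$ with $i$ replaced by $i+1$. Then $X_{\kappa^+}\to X_\kappa$ is the quadric bundle of $U^\perp/U$; it is empty if $i=m$. Consider the filtration
$$\mathbb P(U)\subset (X_\kappa\times Q)\cap\mathbb P(U^\perp)\subset X_\kappa\times Q.$$
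Its strata are affine bundles over $\mathbb P(U)$, $X_{\kappa^+}$ and $\mathbb P(U^\vee)$. The decomposition theorem for relative cellular varieties [EKM, §66] gives
$$\mathfrak h(X_\kappa\times Q)\cong\mathfrak h(X_{\kappa^+})\{-i\}\oplus\bigoplus_{a<i}\big(\mathfrak h(X_\kappa)\{-a\}\oplus\mathfrak h(X_\kappa)\{a-D\}\big).\tag{3}$$
Thus each $\mathfrak h(X_\kappa)$ is a summand of some $\mathfrak h(T)\{j\}$. Moreover, for $M\in\mathcal H$, the object $\mathfrak h(X_\kappa)\otimes M$ is a summand of a sum of Tate twists of objects $\mathfrak h(X_{\kappa'})$ with $\kappa'\ge\kappa$. In particular, the Tate twists of the finitely many $\mathfrak h(X_\kappa)$ generate $\mathcal H$ under sums and summands.

Put $\lambda=[\mathbb P(U)]\in\mathrm{Ch}(X_\kappa\times Q)$. For a product of quadrics $T$, let $b_u\in\mathrm{Ch}(X_\kappa\times T)$ run through the products formed by choosing, for each factor $Q$, one of the classes $h^a$ or $\lambda h^a$ with $a<\kappa(q)$.

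**Lemma 2.** *Every class in $\mathrm{Ch}(X_\kappa\times T)$ has the form $\sum r_ub_u+\gamma'$. Here $r_u\in\mathrm{Ch}(X_\kappa)$, and $\gamma'$ is a sum of images, under correspondences, of classes on varieties $X_{\kappa'}$ with $\kappa'>\kappa$.*

*Proof.* Write $T=T'\times Q$ and use the localisation sequences of the filtration above. The Chow group of the open stratum is generated over $\mathrm{Ch}(X_\kappa\times T')$ by the $h^a$. The classes on the middle stratum come from $X_{\kappa^+}\times T'$ through a correspondence. The closed stratum contributes the $\lambda h^a$. Conclude by (3) and induction on the number of factors. ∎

## 3. A finite group scheme for each pattern

Fix a pattern $\iota$, a component $X$ of $X_\iota$, and $E=k(X)$. For $M\in\mathcal H$, let $\Phi(M)$ be the graded space $\mathrm{Ch}(M_E)$ modulo numerical equivalence. Write $\Phi(T)=\Phi(\mathfrak h(T))$, so that $O=\Phi(X)$. Call a class *rational* if it comes from a cycle over $k$.

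By Springer's theorem, $\Phi(X_\kappa\times T)=0$ unless $\kappa\le\iota$. Over $E$, the motive of $Q$ is a sum of $2i$ Tate motives, where $i=\iota(q)$, and a Tate twist of the motive of an anisotropic quadric. All cycles on a product with an anisotropic quadric are numerically trivial. Hence $\Phi$ is a tensor functor to finite-dimensional graded spaces. It is Bachmann's functor [Bac].

The space $\Phi(Q)$ is free over $\mathbb F_2[h]/(h^i)$ on $1$ and $l$. The classes $l_b=lh^{i-1-b}$ satisfy $\deg(h^al_b)=\delta_{ab}$, and $\deg(h^a)=0$ for all $a$. In the expansion of $\lambda\in O\otimes\Phi(Q)$, the coefficient of $lh^a$ vanishes for $a>0$ by degree. The coefficient of $l$ is $p_*(\lambda h^{i-1})=1$, where $p$ is the projection to $X$. This proves (2).

Let $R\subset O$ be the subring of rational classes. By (2) and Lemma 2,

> $(*)$ the $b_u$ form an $O$-basis of $\Phi(X\times T)$, and their $R$-span is the set of rational classes.

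Let $\mathbb A=\prod_q\mathbb F_2[h]/(h^{\iota(q)})$, regarded as an additive group scheme. A point $(c_q)$ acts $h$-linearly on $\Phi(Q)$ by $1\mapsto1$ and $l\mapsto l+c_q$. This action preserves the intersection pairing.

**Definition.** $W=W_\iota\subset\mathbb A$ is the subgroup scheme fixing all rational classes in $\Phi(T)$, for all products of quadrics $T$.

Its equations are homogeneous. Morphisms in $\mathcal H$ are given by rational classes, so $\Phi$ lifts to a tensor functor from $\mathcal H$ to graded $W$-modules.

**Proposition 3.**

(a) *$W=\operatorname{Spec}J_\iota$. The coefficient of $h^j$ in $c_q$ is the function $z_{q,D-i+1-j}$.*

(b) *$O$ is a projective $W$-module. For $M\in\mathcal H$, the map $\bigoplus_j\mathrm{Hom}(\mathfrak h(X)\{j\},M)\to\mathrm{Hom}_W(O,\Phi M)$ is surjective.*

(c) *The group algebra of $W$ is isomorphic to $\mathbb F_2[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$, where $r=\dim V_\iota$. Moreover $H^*(W,\mathbb F_2)=\operatorname{Sym}V_\iota$, with $H^1=V_\iota$.*

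*Proof.* (a) Let $B\subset O$ be the subalgebra generated by $R$ and the $z_{q,d}$. By (2), $1\otimes\Phi(T)\subset\sum Bb_u$. Choose $T$ such that a Tate twist of $\mathfrak h(X)$ is a summand of $\mathfrak h(T)$. Project to that summand and pull back along the diagonal of $X$. Both operations are $O$-linear and preserve rational classes. Hence $O=B$.

The classes $z_{q,d}$ define a morphism $z\colon\operatorname{Spec}O\to\mathbb A$. Since $O=B$, it restricts to a closed immersion on $\operatorname{Spec}J_\iota$. Since $\lambda$ is $W$-invariant, (2) shows that $z$ is equivariant for the translation action of $W$ on $\mathbb A$.

Evaluation at the tautological $E$-point of $X$ gives a point $y_0$ of $\operatorname{Spec}J_\iota$ with $z(y_0)=0$. The group $W$ fixes $R$, so the orbit of $y_0$ lies in $\operatorname{Spec}J_\iota$. Thus $W\subset z(\operatorname{Spec}J_\iota)$.

Conversely, let $y$ be a point of $\operatorname{Spec}J_\iota$ with values in any $\mathbb F_2$-algebra, and let $\gamma\in\Phi(T)$ be rational. By $(*)$, $1\otimes\gamma=\sum r_ub_u$ with $r_u\in R$. We have $r_u(y)=r_u(y_0)$ and $b_u(y)=z(y)\cdot b_u(y_0)$. Evaluating at $y$ and at $y_0$ gives $\gamma=z(y)\cdot\gamma$. So $z(y)\in W$.

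(b) The finite group scheme $W$ acts freely on $\mathbb A$, hence on $\operatorname{Spec}O$. By the quotient theorem for free actions [DG, III, §2], $O$ is locally free of rank $\dim J_\iota$ over $O^W$, and $O\otimes_{O^W}O\cong O\otimes J_\iota$. The $W$-module $O$ is a summand of this sum of regular representations, so it is projective.

The ideal $R^{>0}$ is nilpotent and $R^0=\mathbb F_2$. So $O$ is generated over $R$ by $\dim J_\iota$ elements. Comparing dimensions gives $R=O^W$. By $(*)$, every invariant class in $\Phi(X\times T)$ is therefore rational. This is the required surjectivity for $M=\mathfrak h(T)$, and the general case follows.

(c) We first show that $V_\iota$ is closed under squaring. Elements of degree $0$ are idempotent. Suppose $d=D-i+1-j>0$. Then $z_{q,d}$ is represented by $p_*(\lambda l_j)\in\mathrm{Ch}(X_E)$.

We use the total Steenrod operation $\mathrm{Sq}$ [EKM, §61]. It is multiplicative, and its top component is the square. It sends the class of a smooth subvariety to the push-forward of the total Chern class of its normal bundle. Also $\mathrm{Sq}\,p_*=p_*\big(c(T_Q)^{-1}\mathrm{Sq}(-)\big)$. Here
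$$c(T_Q)=(1+h)^{D+2},\qquad \mathrm{Sq}\,l_j=l_j(1+h)^{D+1-j},\qquad \mathrm{Sq}\,\lambda=\lambda\,c(T_Q)\,c(U\otimes\mathcal O(1))^{-1}.$$
Modulo the rational classes $c_{>0}(U)$ we have $c(U\otimes\mathcal O(1))\equiv(1+h)^i$, and so
$$\mathrm{Sq}\,p_*(\lambda l_j)\equiv p_*\big(\lambda l_j(1+h)^d\big).$$
In degree $2d$ this gives $z_{q,d}^2=z_{q,2d}$ in $J_\iota$, where the right side is $0$ if $d>j$.

By (a), the Hopf algebra $J_\iota$ is generated by the space $V_\iota$ of primitive elements. It is therefore a quotient of the restricted enveloping algebra $u(V_\iota)$. The quotient map is injective on the primitives of the connected coalgebra $u(V_\iota)$, so it is an isomorphism. The square-free monomials in a basis $v_1,\dots,v_r$ of $V_\iota$ now identify the coalgebra $J_\iota$ with $\bigotimes_s(\mathbb F_2\oplus\mathbb F_2v_s)$. Both assertions follow. ∎

The weight complex functor is symmetric monoidal at the level of stable $\infty$-categories [Ao]. Composing it with $\Phi$ and forgetting the grading gives a tt-functor
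$$\Psi_\iota\colon\mathcal K\longrightarrow K^b(\mathcal H)\longrightarrow D^b(W_\iota\text{-mod}).$$
It sends $\mathbb 1(a)[b]$ to $\mathbb 1[b-2a]$. In particular, it kills every element of $\mathbb M$ of positive weight.

## 4. The functors $\Psi_\iota$ detect $Z$

Let $\mathcal T=\operatorname{Ind}\mathcal K$. Extend $\Psi_\iota$ to a functor $\mathcal T\to\operatorname{Ind}D^b(W_\iota\text{-mod})$, with right adjoint $\Psi_{\iota*}$.

For $Y\in\mathcal T$, let $\pi_tY$ be the functor $M\mapsto\mathrm{Hom}(M[t],Y)$ on $\mathcal H$. The category $\mathcal H$ consists of compact generators with no positive extensions. It therefore generates a $t$-structure whose heart is the category of additive presheaves on $\mathcal H$, and whose homotopy objects are the $\pi_t$ [Bo, §4.5].

If $\pi_tY=0$ for $t\gg0$, then $Y=\operatorname{hocolim}_n Y_{\ge-n}$ lies in the localising subcategory generated by the $\pi_tY$.

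**Proposition 4.** *The localising subcategory $\mathcal L$ generated by the images of all the $\Psi_{\iota*}$ contains the heart.*

*Proof.* For a presheaf $\mathcal F$, write $\mathcal F(X)=\bigoplus_j\mathcal F(\mathfrak h(X)\{j\})$. For a downward closed subset $\Gamma\subset\Pi$, let $\mathcal A_\Gamma$ be the Serre subcategory of presheaves with $\mathcal F(X_\kappa)=0$ for all $\kappa\notin\Gamma$. We prove $\mathcal A_\Gamma\subset\mathcal L$ by induction on $\Gamma$, starting from $\mathcal A_\emptyset=0$.

Let $\iota\in\Gamma$ be maximal, $X$ a component of $X_\iota$, and $\mathcal F\in\mathcal A_\Gamma$. By induction, every object of $\mathcal A_\Gamma$ that vanishes on $X$ lies in $\mathcal L$.

If $\iota$ is not a pattern, then some $X_{\iota^+}\to X_\iota$ has a rational section over $X$. So $\mathfrak h(X)$ is a summand of $\mathfrak h(X_{\iota^+})$, and $\mathcal F(X)=0$. We may thus assume that $\iota$ is a pattern, and use the notation of §3.

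*Step 1: reduction to presheaves killed by $\ker\Phi$.* Let $\mathcal I$ be the ideal of morphisms of $\mathcal H$ killed by $\Phi$. Let $\mathcal I\mathcal F\subset\mathcal F$ be the subpresheaf generated by the images of the $\gamma^*$, for $\gamma\in\mathcal I$.

Take $\gamma\colon\mathfrak h(X)\{j\}\to\mathfrak h(T)\{j'\}$ in $\mathcal I$, and write $\gamma=\sum r_ub_u+\gamma'$ as in Lemma 2. By $(*)$, each $r_u$ vanishes in $O$, so $r_u\in\mathfrak m:=\mathrm{Ch}^{>0}(X)$. The correspondence $r_ub_u$ is multiplication by $r_u$ followed by $b_u$. The correspondence $\gamma'$ factors through a sum of Tate twists of objects $\mathfrak h(X\times X_\kappa)$ with $\kappa>\iota$, and $\mathcal F$ vanishes on these by (3). Hence
$$(\mathcal I\mathcal F)(X)\subset\mathfrak m\,\mathcal F(X).$$
Iterating gives $(\mathcal I^n\mathcal F)(X)=0$ for $n>\dim X$, so $\mathcal I^n\mathcal F\in\mathcal L$. Passing to the quotients $\mathcal I^s\mathcal F/\mathcal I^{s+1}\mathcal F$, we may assume $\mathcal I\mathcal F=0$.

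*Step 2: comparison with a $W$-module.* By Proposition 3(b), $\mathcal F(X)$ is now a graded right module over $\mathrm{End}_W(O)$. The group algebra is local, so $O$ is a projective generator. Morita theory gives a graded $W$-module $N$ with $\mathcal F(X)=\mathrm{Hom}_W(O,N)$. Let $\mathcal F'(M)$ be the space of degree-preserving $W$-maps $\Phi M\to N$. Then $\mathcal F'\in\mathcal A_\Gamma$.

An element $x\in\mathcal F(M)$ defines an $\mathrm{End}_W(O)$-linear map
$$\mathrm{Hom}_W(O,\Phi M)\to\mathcal F(X),\qquad\Phi(\gamma)\mapsto\gamma^*x.$$
It is well defined by Proposition 3(b) and because $\mathcal I\mathcal F=0$. By Morita theory it corresponds to an element of $\mathcal F'(M)$. We obtain a morphism $\mathcal F\to\mathcal F'$ that is bijective on $X$. Its kernel and cokernel lie in $\mathcal L$, so it remains to show that $\mathcal F'\in\mathcal L$.

*Step 3.* Regard $N$ as the colimit of its finite-dimensional submodules. Then
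$$(\pi_{-t}\Psi_{\iota*}N)(M)=\mathrm{Ext}^t_W(\Phi M,N).$$
These presheaves lie in $\mathcal A_\Gamma$ and are zero for $t<0$. For $t>0$ they vanish on $X$, because $O$ is projective. Hence $(\Psi_{\iota*}N)_{\le-1}\in\mathcal L$, and therefore $\pi_0\Psi_{\iota*}N\in\mathcal L$. The presheaf $\mathcal F'$ is a summand of the latter. ∎

**Corollary 5.**

(a) *If $Y\in\mathcal K$ and all $\Psi_\iota Y=0$, then $Y=0$.* (This is due to Bachmann [Bac].)

(b) *If $\mathrm{cd}_2\,k(\sqrt{-1})<\infty$, then $Z$ is the union of the images of the maps $\operatorname{Spc}\Psi_\iota$.*

*Proof.* Let $Y\in\mathcal T$ be killed by all $\Psi_\iota$. The projection formula gives $Y\otimes\Psi_{\iota*}(-)=0$. By Proposition 4,
$$Y\otimes Y'=0\quad\text{whenever }\pi_tY'=0\text{ for }t\gg0.\tag{4}$$

(a) Taking $Y'=\mathbb 1_{\le0}$ gives $Y\cong Y\otimes\mathbb 1_{\ge1}$. A compact $Y$ is bounded below, and tensoring with $\mathbb 1_{\geq1}$ raises connectivity. So $Y=0$.

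(b) We claim that (4) applies to $C=\operatorname{cone}\tau\otimes\operatorname{cone}\rho$. By the Beilinson–Lichtenbaum theorem [Vo], the value of $\pi_t(\operatorname{cone}\tau)$ on $M(X_\kappa)\{-w\}$ is
$$H^{w-t}_{\mathrm{Zar}}\big(X_\kappa,\underline{H}^w_{\text{ét}}(\mathbb Z/2)\big),$$
where we view $\tau$ as a map $\mathbb 1(-1)\to\mathbb 1$. The Gersten complex computes this group from the groups $H^s(k(x),\mathbb Z/2)$, for $x\in X_\kappa$ and $|s-t|\le1$.

Multiplication by $\rho$ is bijective on $H^s(k(x),\mathbb Z/2)$ once $s>\mathrm{cd}_2\,k(\sqrt{-1})+\dim X_\kappa$, by the exact sequence of the extension $k(x)(\sqrt{-1})/k(x)$. The bound is independent of $w$, and $\Pi$ is finite. So $\pi_tC=0$ for $t\gg0$.

If $Y\otimes C=0$ and $Y[\tau^{-1}]=Y[\rho^{-1}]=0$, then $Y=0$. Thus the $\Psi_\iota$ and these two localisations form a jointly conservative family of coproduct-preserving tt-functors between rigidly-compactly generated categories. Such a family is jointly surjective on spectra [BCHS]. The two localisations contribute only points outside $Z$. The $\Psi_\iota$ contribute only points of $Z$, since they kill $\tau$ and $\rho$. ∎

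## 5. The map to the Grassmannians

Fix $q$, and put $A=\bigoplus_{a<m}\mathbb 1\{-a\}$ and $B=\bigoplus_{b<m}\mathbb 1\{b-D\}$. The powers of $h$ and their duals give maps
$$A\xrightarrow{\ \alpha\ }\mathfrak h(Q)\xrightarrow{\ \beta\ }B.$$
We have $\beta\alpha=0$, because $Q$ has degree 2. Let $\mathcal E_q=\operatorname{cone}\alpha$. The group $\mathrm{Hom}(A[1],B)$ is a sum of groups $H^{2w-1,w}(k)$ with $w\le0$, so it vanishes. Hence $\beta$ extends uniquely to $\mathcal E_q$. Together with the boundary map, this gives
$$j_q\colon\mathcal E_q\longrightarrow B\oplus A[1]=\Theta_q.$$
For a set $I$ of $m$ summands of $\Theta_q$, let $j_{q,I}$ be $j_q$ followed by the projection onto them. Put $I_i=\{e_b:b<i\}\cup\{e'_a:a\ge i\}$.

**Lemma 6.** *Let $i=\iota(q)$. Then $\Psi_\iota(j_{q,I_i})$ is invertible. The columns of $\Psi_\iota(j_q)\Psi_\iota(j_{q,I_i})^{-1}$ are the vectors (1), with $z_{q,d}\in V_\iota=H^1(W_\iota,\mathbb F_2)$.*

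*Proof.* The map $\Phi\alpha$ kills the summands with $a\ge i$, and the components of $\Phi\beta$ with $b\ge i$ vanish. What remains is an exact sequence of $W_\iota$-modules
$$0\to\Phi A_{<i}\to\Phi(Q)\to\Phi B_{<i}\to0.$$
So $\Psi_\iota\mathcal E_q=\Phi B_{<i}\oplus\Phi A_{\ge i}[1]$, and $\Psi_\iota(j_q)$ is the inclusion plus the class of this extension. The $(a,b)$ entry of that class is the coefficient of $h^a$ in $c\cdot l_b-l_b=c_qh^{i-1-b}$. By Proposition 3(a), it is $z_{q,D-a-b}$ if $a+b\ge i-1$, and zero otherwise. ∎

By Lemma 6 and Corollary 5(a), $\bigotimes_i\operatorname{cone}(j_{q,I_i})=0$ for each $q$. For a tuple $I=(I_q)_q$, let $U_I\subset\operatorname{Spc}\mathcal K$ be the quasi-compact open set on which all the $j_{q,I_q}$ are invertible. These sets therefore cover $\operatorname{Spc}\mathcal K$.

Let $\mathcal K(U_I)$ be the idempotent-completed localisation of $\mathcal K$ to $U_I$. In it, each $j_qj_{q,I_q}^{-1}$ is a matrix over the commutative ring $\mathrm{End}^{**}(\mathbb 1)$. The entries define a graded ring map from the coordinate ring $\mathbb M[x]$ of chart $I$. This gives a comparison map $U_I\to\operatorname{Spec}^h\mathbb M[x]$.

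A point of $U_I$ lies in $U_{I'}$ exactly when the corresponding minors are invertible there. On $U_I\cap U_{I'}$, the matrices differ by the usual change of coordinates. So the comparison maps glue to a spectral map
$$f\colon\operatorname{Spc}\mathcal K\to|\mathcal P_S|,$$
and $U_I$ is the preimage of chart $I$. The construction is natural in $k$ and $S$.

For a finite group scheme $W$, the comparison map $\operatorname{Spc}D^b(W\text{-mod})\to\operatorname{Spec}^hH^*(W,\mathbb F_2)$ is a homeomorphism [B10a, §8; BIKP]. For a prime $\mathfrak p\subset\operatorname{Sym}V_\iota$ that is homogeneous for the cohomological degree, let $P(\iota,\mathfrak p)\in Z$ be the pull-back of the corresponding point along $\Psi_\iota$.

**Proposition 7.** *The map $f$ restricts to a bijection $Z\to\bigsqcup_\iota|L_\iota|$, with inverse $\mathfrak p\mapsto P(\iota,\mathfrak p)$.*

*Proof.* If $\mathfrak p$ is bihomogeneous, Lemma 6 gives $f(P(\iota,\mathfrak p))=\mathfrak p\in|L_\iota|$. We must show that every point of $Z$ has this form.

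Each $\Psi_\iota Y$ is a complex of graded modules, so the annihilator of its Ext algebra is bihomogeneous. By Lemma 1, $P(\iota,\mathfrak p)$ is therefore unchanged when $\mathfrak p$ is replaced by the prime generated by its bihomogeneous elements. If $\mathrm{cd}_2\,k(\sqrt{-1})<\infty$, Corollary 5(b) now finishes the proof.

In general, $k$ is a filtered union of perfect closures $k_0$ of finitely generated fields over which $S$ is defined. Each $k_0$ satisfies the finiteness condition. Motivic cohomology commutes with such unions, so every object of $\mathcal K_S(k)$ comes from some $\mathcal K_S(k_0)$.

For large $k_0$, the components of the $X_\kappa$ and the set of patterns are the same as over $k$. Indeed, $\Pi$ is finite, and failure to be a pattern is witnessed by a rational section. The finite-dimensional algebras $O$ are then also the same. Their subrings of $k_0$-rational classes increase to $R$, so they stabilise. Hence the $L_\iota$ over $k_0$ and over $k$ agree for large $k_0$.

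Let $P\in Z$. Applying the finite case to the restrictions of $P$, we find that $f(P)=\mathfrak p\in|L_\iota|$ for some $\iota$. For all large $k_0$, the restrictions of $P$ and $P(\iota,\mathfrak p)$ have the same image under $f$, so they coincide. Thus $P=P(\iota,\mathfrak p)$. ∎

## 6. The points outside $Z$

**Proposition 8** (compare [SS]). *The points outside $Z$ are those listed in Theorem A(3). Their images in $\operatorname{Spec}^h\mathbb M$ are distinct from each other and from the augmentation ideal. Consequently $f$ is injective.*

*Proof.* Let $P\notin Z$. It lifts to $\mathrm{DM}_{gm}(k;\mathbb F_2)$ [B18, Corollary 1.8]. By continuity and Zorn's lemma, we can lift it further to a prime $P'$ over an algebraic extension $F$, such that $P'$ lifts to no proper finite extension $F'$ of $F$.

The image of base change to $F'$ is $\operatorname{supp}M(F')$ [B18, Theorem 1.7]. So every such $M(F')$ vanishes modulo $P'$. In particular, $F$ has no proper extension of odd degree.

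Suppose $\rho$ is invertible modulo $P'$. Then $\rho$ is not nilpotent, so $F$ is formally real. If $a$ is not a square, then $\{-a\}$ is a norm from $F(\sqrt a)$, so it vanishes modulo $P'$. Since $\{a\}+\{-a\}=\rho$, one of $\pm a$ is a square for every $a$. Thus $F$ is real closed.

Suppose instead that $\tau$ is invertible and $\rho$ is not. Étale realisation is fully faithful after inverting $\tau$, by the Beilinson–Lichtenbaum theorem. So for a nonsquare $a$, the motive $M(F(\sqrt a))$ becomes a twisted shift of $\operatorname{cone}\{a\}$. Then $\{a\}$ would be invertible modulo $P'$, and so would $\rho$, because $\{a\}^2=\rho\{a\}$. Thus $F$ has no nonsquares, and $F=\bar k$.

The category $\mathcal K_S(\bar k)$ is generated by the twists of $\mathbb 1$, with $\mathrm{End}^{**}(\mathbb 1)=\mathbb F_2[\tau]$. Over a real closed $F$, an anisotropic quadric $Q$ has $H^{n,n}(Q)=H^n_{\text{ét}}(Q,\mathbb Z/2)=0$ for $n\gg0$. So inverting $\rho$ kills its motive. Hence $\mathcal K_S(F)[\rho^{-1}]$ is also generated by the twists of $\mathbb 1$, with endomorphism ring $\mathbb F_2[\tau,\rho^{\pm1}]$.

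Both rings are graded principal ideal domains. Realising a free resolution of length one shows that every object is a sum of twisted shifts of $\mathbb 1$ and of objects $\operatorname{cone}\tau^n$. So each of the two categories has exactly the primes $0$ and $\langle\operatorname{cone}\tau\rangle$. Over $\bar k$, only the second lies outside $Z$.

The resulting points are distinguished by which of $\tau$, $\rho$ and the $\{a\}$, $a\in k^\times$, are invertible. ∎

## 7. The topology

We need a determinant of $\bigoplus_q\mathcal E_q$. A power of it can be built by gluing, following an idea of Balmer [B10b].

**Lemma 9.** *Let $\mathcal C$ be a rigid, idempotent-complete, $\mathbb F_2$-linear tt-category. Let $U=U_1\cup\dots\cup U_n$ be a union of quasi-compact open subsets of its spectrum. Let $\nu$ be a sufficiently large power of $2$.*

(a) *Let $L,L'$ be invertible on $U$, and let $s_a\colon L\to L'$ be maps on the $U_a$ that agree on overlaps. Then the $s_a^{\otimes\nu}$ are the restrictions of one map on $U$.*

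(b) *Let $L_a$ be invertible objects on the $U_a$, with isomorphisms on overlaps satisfying the cocycle condition. Then the $L_a^{\otimes\nu}$ glue to an invertible object on $U$.*

*Proof.* Both morphisms and objects can be glued over two open sets [BF]. We use induction on $n$, and put $U'=U_1\cup\dots\cup U_{n-1}$.

(a) After passing to tensor squares, the symmetries of $L\otimes L$ and $L'\otimes L'$ are identities. Maps $L\to L'$ then commute under $\otimes$, so tensor squaring is additive. By induction, after taking a power, $s_1,\dots,s_{n-1}$ come from a map $s$ on $U'$. On $U'\cap U_n$ the map $s-s_n$ is locally zero, hence tensor-nilpotent [B05, Proposition 2.21]. So $s^{\otimes\nu}$ and $s_n^{\otimes\nu}$ agree there, and they glue.

(b) By induction, after taking a power, $L_1,\dots,L_{n-1}$ glue to an object $L$ on $U'$. By (a), after a further power, the given local isomorphisms come from an isomorphism $L\cong L_n$ on $U'\cap U_n$. Glue along it. Invertibility is a local property. ∎

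**Proposition 10.** *Let $\mathcal K\to\mathcal C$ be a tt-functor to a rigid idempotent-complete tt-category. Suppose $\mathrm{Hom}^{**}(\mathbb 1,Y)$ is a noetherian $\mathbb M$-module for every $Y\in\mathcal C$. Then $\operatorname{Spc}\mathcal C\to|\mathcal P_S|$ maps supports onto closed sets.*

*Proof.* The image $\mathbb M'$ of $\mathbb M$ in $\mathrm{End}^{**}_{\mathcal C}(\mathbb 1)$ is noetherian. Write $U_I$ also for the preimage of chart $I$ in $\operatorname{Spc}\mathcal C$. Let $\mathbb 1_I$ be the tensor product of all the summands listed in the tuple $I$.

On $U_I$, the ratios of Plücker coordinates, multiplied over $q$, are maps $p_{I'/I}\colon\mathbb 1_I\to\mathbb 1_{I'}$. They satisfy $p_{I''/I'}\,p_{I'/I}=p_{I''/I}$ on $U_I\cap U_{I'}$. Lemma 9 gives an invertible object $\Lambda\in\mathcal C$ and maps
$$s_{I'}\colon\Lambda\to\mathbb 1_{I'}^{\otimes\nu}$$
that restrict to $p_{I'/I}^{\nu}$ on each $U_I$. After squaring, the $s_I$ commute. Each $s_I$ is invertible exactly on $U_I$, so $\bigotimes_I\operatorname{cone}s_I=0$.

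Consider the module
$$G(Y)=\bigoplus_{n\ge0}\mathrm{Hom}^{**}(\Lambda^{\otimes n},Y)$$
over the noetherian polynomial ring $\mathbb M'[(s_I)_I]$. In degrees $n>0$, the quotient $G(Y)/s_IG(Y)$ embeds in a shift of $G(Y\otimes\operatorname{cone}s_I)$. Its degree $0$ part is finitely generated by hypothesis. By the graded Nakayama lemma, finite generation of $G(Y\otimes\operatorname{cone}s_I)$ therefore implies that of $G(Y)$. Starting from $Y\otimes\bigotimes_I\operatorname{cone}s_I=0$ and removing one cone at a time, we find that every $G(Y)$ is finitely generated.

Localising to $U_I$ inverts $s_I$. So $\mathrm{Hom}^{**}_{\mathcal C(U_I)}(\mathbb 1,Y)$ is the part of $G(Y)[s_I^{-1}]$ with $n=0$. It is finitely generated over the $\mathbb M'$-algebra generated by the $s_{I'}/s_I=p_{I'/I}^\nu$, and hence over $\mathbb M'[x]$. By Lemma 1, the image of $\operatorname{supp}Y$ is closed in each chart. ∎

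Proposition 10 applies to the following categories.

**(i)** Let $\overline{\mathcal H}$ be $\mathcal H$ modulo the morphisms killed by the functors $\Phi$ of all patterns. Let $\mathcal C$ be the idempotent completion of $K^b(\overline{\mathcal H})$. Its groups $\mathrm{Hom}^{**}$ are finite, since there are finitely many patterns. Every $\Psi_\iota$ factors through $\mathcal C$, so its spectrum covers $Z$, by Proposition 7.

**(ii)** The category $\mathcal K_S(\bar k)$, which is generated by the twists of $\mathbb 1$, with endomorphism ring $\mathbb F_2[\tau]$.

**(iii)** The category $\mathcal K_S(F)$, for $F$ a real closure of $k$. To check the hypothesis we use the following facts, which are also recalled in [Sch, §§2–4].

Anisotropic forms over $F$ are excellent. So, by Rost's theorem, motives of quadrics are sums of Tate twists of $\mathbb 1$ and of the Rost motives $M_n$ of the symbols $\rho^n$ [KM]. For $n\le n'$, the product $M_n\otimes M_{n'}$ is a sum of two Tate twists of $M_n$. It therefore suffices to treat $M_n$.

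Let $\widetilde{\mathcal X}_n$ be the reduced motive of the Čech simplicial scheme of the Pfister quadric of $\rho^n$. By [V22, Theorem 3.5],
$$\mathrm{Hom}^{**}(\mathbb 1,\widetilde{\mathcal X}_n)=\mathbb F_2[\rho,r_0,\dots,r_{n-1}]/(r_j^2-\rho r_{j+1}:0\le j\le n-2).$$
The motive $M_n$ is an iterated extension of two Tate motives and a twisted shift of the cone of $r_{n-1}$ on $\widetilde{\mathcal X}_n$. The displayed ring is finite free over $\mathbb F_2[\rho,r_{n-1}]$. So $\mathrm{Hom}^{**}(\mathbb 1,M_n)$ is finitely generated over $\mathbb F_2[\tau,\rho]$, which is a quotient of $\mathbb M$.

### Proof of Theorem A

Let $S$ be finite and $Y\in\mathcal K$. By Proposition 8, the spectra of the categories (i)–(iii) cover $\operatorname{Spc}\mathcal K$. By Proposition 10, $f(\operatorname{supp}Y)$ is thus a union of closed sets, so it is stable under specialisation. It is also proconstructible, because $f$ is spectral. Hence it is closed.

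Every closed subset of $\operatorname{Spc}\mathcal K$ is an intersection of supports, and $f$ is injective. So $f$ is a closed embedding. Propositions 7 and 8 identify the points.

For arbitrary $S$, the category $\mathcal K_S$ is the union of the $\mathcal K_{S_0}$ with $S_0$ finite, so $\operatorname{Spc}\mathcal K_S=\varprojlim\operatorname{Spc}\mathcal K_{S_0}$. A limit of closed embeddings is a closed embedding. Its image consists of the points all of whose projections lie in the images. A function on $S$ is a pattern if all its finite restrictions are, as one sees by taking an ultraproduct of the fields involved. This gives parts 1 and 2 and the list of points in part 3.

Finally, if $F$ is an algebraic or real closure of $k$, then $\mathbb M(k)\to\mathbb M(F)$ is surjective. So $|\mathcal P_S(F)|$ is a closed subspace of $|\mathcal P_S(k)|$. The rest of part 3 follows from part 1 for $F$ and for $k$. ∎

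## 8. Examples

Two observations help to compute $V_\iota$ for finite $S$.

**(α)** Let $T$ be a connected product of quadrics from $S$ such that $X$ has a $k(T)$-point. If $M$ is a summand of $\mathfrak h(T)$, then $\Phi M$ is a free $W_\iota$-module. Indeed, $\mathfrak h(T)$ is a summand of $\mathfrak h(X\times T)$, and $O$ is free. In particular, $2^{\dim V_\iota}$ divides $\dim\Phi M$.

**(β)** If $V_\iota=0$, then $\iota$ is the pattern of $k$. Indeed, then $O=O^W=R$, so $X$ has a zero-cycle of odd degree and Springer's theorem applies. The converse holds because all of $\Phi(Q)$ is rational for the pattern of $k$.

**Corollary 11 (Pfister forms).** *Let $S$ be a finite set of $n$-fold Pfister forms, with symbols $\alpha_q\in K^M_n(k)/2$. Then, as a set,*
$$Z=\bigsqcup_A\operatorname{Spec}^h\operatorname{Sym}A,$$
*where $A$ runs through the subspaces of $K^M_n(k)/2$ spanned by some of the $\alpha_q$. Here $A$ is placed in bidegree $(d)[2d+1]$, with $d=2^{n-1}-1$.*

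*Proof.* The function field of an anisotropic $n$-fold Pfister quadric kills exactly $\{0,\alpha_q\}$ in $K_n^M/2$ [OVV]. So patterns correspond to the subspaces $A$, the split forms being those with $\alpha_q\in A$.

Fix $A$ and a basis $\alpha_{q_1},\dots,\alpha_{q_r}$. For $\alpha_q\in A$, the motive of $Q$ is a sum of Tate twists of a Rost motive, on which $\Phi$ is two-dimensional, in degrees $0$ and $d$. So $V_\iota$ is spanned by the classes $x_q=z_{q,d}$. Applying (α) to the tensor product of the Rost motives of $q_1,\dots,q_r$ gives $\dim V_\iota\le r$.

Now pass to the perfect closure of the function field of $\prod_{s\ne j}Q_s$. The function $\iota$ remains a pattern, and relations among the $x_q$ persist, by naturality of $f$. Each $\alpha_q\in A$ becomes $0$ or $\alpha_{q_j}$, according to its $j$-th coordinate. Correspondingly $x_q$ becomes $0$ or $x_{q_j}$, and $x_{q_j}\ne0$ by (β).

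So every linear relation among the $x_q$ holds among the $\alpha_q$. The resulting surjection $V_\iota\to A$ is bijective by the dimension bound. ∎

**Corollary 12 (one quadric).** *Let $S=\{q\}$ with $\dim q=2m+1$. Let $J(q)\subset\{1,\dots,m\}$ be Vishik's $J$-invariant: the set of $d$ such that $z_{q,d}$ is rational on the maximal orthogonal Grassmannian. The stratum of the split pattern is*
$$\operatorname{Spec}^h\mathbb F_2[z_{q,d}:d\notin J(q)].$$
*If $J(q)=\emptyset$, as for a generic form, then $Z\cong|\mathrm{Sch}_m|$. Here $\mathrm{Sch}_m$ is the variety of $h$-stable $m$-planes in $(\mathbb F_2[h]/h^m)^2$, which is the Schubert variety of coweight $(m,0)$ in the affine Grassmannian of $\mathrm{GL}_2$.*

*Proof.* The mod 2 Chow ring of the split maximal orthogonal Grassmannian is $\mathbb F_2[z_1,\dots,z_m]/(z_d^2-z_{2d})$, where $z_d=0$ for $d>m$. Its rational subring is generated by the $z_d$ with $d\in J(q)$, and the Chern classes of positive degree of the tautological bundle vanish in it [V05].

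The variety $X$ is the flag bundle of the tautological bundle. So $J_\iota$ is the quotient of this ring by the $z_d$ with $d\in J(q)$. Since $J(q)$ is closed under doubling within $\{1,\dots,m\}$, the other $z_d$ remain nonzero. This proves the first assertion.

Let $h$ act by $e_b\mapsto e_{b-1}$ and $e'_a\mapsto e'_{a+1}$. The planes (1) are $h$-stable, so $f(Z)\subset|\mathrm{Sch}_m|$. The variety $\mathrm{Sch}_m$ is irreducible of dimension $m$, so $C_{q,m}$ is dense in it. If $J(q)=\emptyset$, the closed set $f(Z)$ contains $|C_{q,m}|$, and hence equals $|\mathrm{Sch}_m|$. ∎

**Real closed fields.** Let $k$ be real closed, and let $S$ contain all forms. The pattern of an extension depends only on its level, which is $2^{n-1}$ for some $n\ge1$, or $\infty$.

For level $2^{n-1}$, apply (α) to $M_n$ and use (β). For every large finite subset of $S$, the space $V_\iota$ is a line in degree $2^{n-1}-1$, spanned by the coordinate of the $n$-fold Pfister form. The two points of this stratum are the primes $\mathfrak p_{n,0}$ and $\mathfrak p_{n+1,1}$ of [Sch]. Level $\infty$ gives $V_\iota=0$ and the point $\mathfrak p_{\infty,0}$. The three points outside $Z$ are $\mathfrak p_{1,1}$, $\mathfrak p_{\infty,1}$ and $\mathfrak p_{\infty,2}$. This is exactly Schemeil's list.
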